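# Cohomological rigidity of toric Fano manifolds with Picard number at least $2d-4$

Claude

*Autonomous unpublished manuscript*

## 1. Results

For a toric Fano manifold $X$ of dimension $d$ and Picard number $\rho$, put $k(X)=2d-\rho$. This number is additive under products, and it is nonnegative by Casagrande [C2]. Cohomology is integral unless stated otherwise, and ring isomorphisms are graded.

Two toric manifolds are *signed equivalent* if there are an isomorphism $\pi$ of the simplicial complexes of their fans and a lattice isomorphism $g$ with $g(v)=\pm\pi(v)$ for every ray generator $v$. Signed equivalent toric Fano manifolds are diffeomorphic [HKM, Lemma 2.3]. We write $X_q$ for the manifold with ID number $q$ in [HKM], and $S_6,S_7$ for the del Pezzo surfaces of degrees 6 and 7.

**Previous results.**

- Higashitani, Kurimoto and Masuda [HKM] proved that the cohomology ring determines a toric Fano manifold up to signed equivalence if $\rho\ge 2d-2$ or $d\le4$. The only exception is the pair $X_{50},X_{57}$, which have isomorphic rings but are not signed equivalent.
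- Choi [Ch] proved that $X_{50}$ and $X_{57}$ are diffeomorphic, completing dimension four.
- The ring determines the signed equivalence class of Fano Bott manifolds ([HK]; see [HT, §1] for this formulation). The same holds for Fano generalized Bott manifolds whose fibres all have dimension at least two [HT].
- All Bott manifolds are cohomologically rigid [CHJ], but general toric manifolds are not [FGIL].

To my knowledge, $2d-2$ is the best previous bound on the Picard number. It is also where the classification of Assarf, Joswig and Paffenholz [AJP] stops.

Call $X$ *flag* if all its primitive collections have two elements, and *indecomposable* if it is not a nontrivial product of toric manifolds.

**Theorem A.** Let $X,X'$ be toric Fano manifolds with $H^*(X)\cong H^*(X')$.

1. If $\rho\ge 2d-4$, then $X$ and $X'$ are diffeomorphic. They are signed equivalent unless they are $X_{50}\times S_6^m$ and $X_{57}\times S_6^m$.
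2. More generally, $X$ and $X'$ are diffeomorphic if each indecomposable factor of $X$ has $k\le4$, or is flag, or has dimension at most 4.

Thus signed equivalence always holds for $\rho\ge2d-3$, and that bound is sharp.

The proof uses two general results and a classification of the manifolds with $k\le4$ (Theorem D in §5).

**Theorem B.** If $X$ is toric Fano, every tensor decomposition $H^*(X)=A\otimes B$ comes from a decomposition $X=X_1\times X_2$. Consequently, a cohomology ring isomorphism between toric Fano manifolds matches the rings of their indecomposable factors.

For quasitoric manifolds, Amelotte and Briggs [AB] obtain a splitting of the combinatorial type. Theorem B fails without the Fano hypothesis, as the Hirzebruch surface $\mathbb F_2$ shows.

For even $d$, let $V_d$ have vertices $\pm a_1,\dots,\pm a_{d+1}$, where $\sum a_i=0$.

**Theorem C.** A toric Fano manifold that is not a toric $S_6$-bundle has $\rho\le 3d/2$. Equality holds only for products of copies of $S_7$ and $V_4$.

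The computational inputs are the tables of [HKM] for $d\le4$ and five entries of Øbro's enumeration [Ø]. No new computer calculation is used.

## 2. Preliminaries

We identify $X$ with its smooth Fano polytope. Its vertex set is $V$, and $n=|V|=d+\rho$. Faces are identified with their vertex sets. For a facet $F$, let $u_F$ be the linear form equal to 1 on $F$. It is at most 0 on the other vertices. Put $\|w\|=\max_F u_F(w)$.

The group $H_2(X)$ is the lattice of linear relations among the vertices. The divisor class $D_v$ reads off the coefficient of $v$, and the anticanonical degree is the sum of the coefficients. Thus $\sum D_v\otimes v=0$. We have $H^*(X)=\operatorname{Sym}H^2(X)/I$, where $I$ is generated by the products of the $D_v$ over non-faces.

**Bundles.** A toric bundle with fibre $G$ and base $B$ is determined by its twisting
$$\tau=\sum_{v\notin G}D_v\otimes v\in H^2(B)\otimes N_G,$$
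where $N_G$ is the lattice of $G$. The lift of a curve $C$ to the section given by a facet $F$ of $G$ has degree $\deg C-u_F(\tau(C))$. So the bundle is Fano exactly when $G$ is Fano and
$$\|\tau(C)\|<\deg C\quad\text{for all effective }C\ne0. \tag{1}$$

**Non-edges.** Let $\Gamma$ be the graph on $V$ whose edges are the two-element non-faces. A pair $\{x,y\}$ is such a non-face exactly when $x+y\in V\cup\{0\}$. Call the pair *short* if $x+y\in V$.

Casagrande [C1] proved that distinct short pairs $\{x,y\}$ and $\{x,y'\}$ satisfy $y'=-x-y$. Hence a component of $\Gamma$ with more than two vertices is one of the following:

- a *path*, with vertices $y,x,-x,x+y$;
- a *pentagon*, with vertices $\pm a,\pm b$ and $c=a+b$, where $c$ is called the *middle* vertex;
- a *hexagon*, with vertices $\pm a,\pm b,\pm c$.

Indeed, two short pairs at a vertex produce a pentagon, and any further non-edge there produces a hexagon. A vertex with an antipode and one short pair produces the path, and any further non-edge there produces a pentagon.

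By [C1], if there are $m$ hexagons, then $X$ is an $S_6^m$-bundle over a hexagon-free toric Fano manifold $B$. Note that $k(B)=k(X)$.

## 3. Proof of Theorem B

Write $A^i,B^i$ for the parts of degree $2i$, and $d_A,d_B$ for the top indices, so that $d_A+d_B=d$. The splitting $H^2=A^1\oplus B^1$ induces a splitting of $H_2$. We claim that every extremal curve class $C$ lies in one summand.

Let the primitive relation of $C$ be
$$x_0+\dots+x_r=a_1y_1+\dots+a_sy_s,\qquad r\ge1.$$
The Fano condition gives $r\ge\sum a_j\ge s$. By Reid [R], the exceptional locus has class $\zeta=\prod D_{y_j}$ and is a $\mathbb P^r$-bundle over its image. Let $\gamma$ be the class of a fibre. For $h$ in the relative interior of the facet $C^\perp$ of the nef cone,
$$h^{d-r-s}\zeta\in\mathbb R_{>0}\,\gamma,\qquad h\gamma=0.$$

By the Clebsch–Gordan rule, $h=h_A+h_B$ satisfies hard Lefschetz exactly when $h_A$ and $h_B$ do so on $A$ and $B$. Ample classes show that these are nonempty Zariski open conditions.

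Suppose $C$ lies in neither summand. Then $C^\perp$ projects onto both $A^1_{\mathbb R}$ and $B^1_{\mathbb R}$, so a general $h$ in the facet satisfies hard Lefschetz. Being a limit of ample classes, it also satisfies the Hodge–Riemann relations.

If $r>s$, then $h^{d-2s}\zeta=0$, contradicting hard Lefschetz (compare [dCM]). So $r=s\ge1$ and all $a_j=1$. Hence $\zeta$ is primitive and $\int\zeta\gamma=(-1)^s$.

The Weyl element of the Lefschetz $SL_2$-action is given, for $p$ primitive of degree $2i$, by
$$w\Big(\frac{h^jp}{j!}\Big)=(-1)^j\frac{h^{d-2i-j}p}{(d-2i-j)!}.$$
It is the tensor product of the Weyl elements of $h_A$ and $h_B$. So it sends bidegree $(i,j)$ to bidegree $(d_A-i,d_B-j)$. Hodge–Riemann gives $(-1)^s\int\alpha\,w(\alpha)>0$ for every nonzero $\alpha\in H^{2s}$.

Let $\zeta_i$ be the bihomogeneous components of $\zeta$. Since $w(\zeta)$ is a positive multiple of $\gamma$, the *integer* $(-1)^s\int\zeta_i\gamma$ is positive whenever $\zeta_i\neq0$. These integers sum to 1. So $\zeta$ is bihomogeneous, and hence so is $\gamma$. But $\int\alpha^s\gamma=(\alpha\cdot C)^s$ is nonzero for some $\alpha\in A^1$ and also for some $\alpha\in B^1$. This contradiction proves the claim.

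The nef cone is therefore a product of cones in $A^1_{\mathbb R}$ and $B^1_{\mathbb R}$. The polytope of an ample class $h_A+h_B$ is the Minkowski sum $\Delta_A+\Delta_B$ of the polytopes of its nef summands. Since $h_A^{d_A+1}=0$, we have $\dim\Delta_A\le d_A$, and likewise for $B$. So the sum is direct and the fan is a product. By smoothness the lattice splits too, giving $X=X_1\times X_2$.

The smallest face of the nef cone containing $h_A$ spans both $A^1_{\mathbb R}$ and $H^2(X_1;\mathbb R)$. Hence $A=H^*(X_1)$, and similarly $B=H^*(X_2)$. ∎

## 4. Proof of Theorem C

Assume that $X$ is hexagon-free. We must show $2n\le5d$. Counting vertices by level relative to a special facet goes back to [C2, Ø], and the map $\varphi$ below to [AJP]. The new ingredient is the estimate (2).

### 4.1. A count at an arbitrary facet

Fix a facet $F$ and write $v=\sum_{i\in F}v_i\,i$. The *level* of $v$ is $u(v)=\sum v_i$. Put $N(v)=\{i:v_i<0\}$.

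For $i\in F$, let $F^i$ be the adjacent facet in which $i$ is replaced by a vertex $i'$. Then $(i')_i=-1$ and
$$u_{F^i}(v)=u(v)-(1-u(i'))\,v_i.$$
This has two consequences.

- A vertex $p$ of level 0 equals $i'$ for every $i\in N(p)$. So these sets $N(p)$ are disjoint. Call them *blocks*, and call $i$ *free* if it lies in no block.
- A vertex $v$ of level $-1$ has $v_i=-1$ for all $i\in N(v)$, and $v=i'$ if such an $i$ is free. Call $v$ *bound* if $N(v)$ contains no free element.

Let $v$ be bound, and let $i\in N(v)$ lie in the block $N(p)$. The expression $v=p+(v-p)$ gives the coordinates of $v$ in $F^i$, where it has level 0. Its block there is $M(v)=\{j:v_j<p_j\}$, and $v_j=p_j-1$ on $M(v)$. We have:

> (†) If $j\in M(v)$ lies in a block $N(q)$ of $F$, then $q_i>0$.

Indeed, $q\neq p$, so $q_i\ge0$. If $q_i=0$, then $q$ and $v$ would have intersecting blocks in $F^i$.

It follows that $N(v)\subset N(p)$. An element $j\in N(v)\setminus N(p)$ would lie in $M(v)$ and have $p_j=0$, whereas (†) with $i$ and $j$ interchanged gives $p_j>0$.

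Call $i$ *simple* if $\{i\}$ is a block. Then $\varphi(i):=i+i'$ lies in $F$, and the only possible bound vertex for this block is $-i$. Call a simple element $i$ *active* if $-i\in V$. We need three facts.

- The map $\varphi$ is injective on active elements. Otherwise $z=\varphi(i)=\varphi(j)$ forms short pairs with $-i$ and $-j$, so $z=i+j$. This is impossible in a basis.
- If $i$ is active and $\varphi(i)\in N(q)$, then $q_i>0$ by (†). If moreover $\varphi(i)$ is simple, then $q=-i'$, so $\varphi(i)$ is a middle vertex.
- If $c=a+b\in F$ is a middle vertex, then one summand, say $a$, lies in $F$. Then $c$ is simple, and $c'=-b$ is not a middle vertex.

Now let $N=N(p)$ be a block of size $m\ge2$, and put $T=\{j:p_j>0\}$. Let $t$ be the number of bound vertices with $N(v)\subset N$. Let $\alpha$ be the number of active $j$ with $\varphi(j)\in N$. These $j$ lie in $T$, and we call them the *active columns* of $N\times T$. We claim
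$$t+\alpha\le|T|\le m. \tag{2}$$

The second inequality holds because $p$ has level 0. For the first, consider the rectangles $N(v)\times M(v)\subset N\times T$. They are disjoint, because the blocks of each $F^i$ are disjoint. The vector $v-p$ has level $-1$ and is positive on $N\setminus N(v)$. Hence $|N(v)|+|M(v)|\ge m+1$, and each rectangle has area at least $m$.

If no rectangle meets an active column, then $tm\le m(|T|-\alpha)$, as required.

If a rectangle meets an active column $j$, then (†) gives $N(v)=\{\varphi(j)\}$. So the rectangle is the entire row of $\varphi(j)$, and $|T|=m$. It meets every column, so $\alpha=1$. The other rectangles avoid this row and the column $j$. Thus $(t-1)m\le(m-1)^2$, so $t\le m-1$. This proves (2).

Let $n_j$ be the number of vertices of level $j$, and let $\mu(F)$ be the number of middle vertices in $F$. Distribute the total $2n_0+n_{-1}$ as follows:

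- charge 2 to each block;
- charge a non-bound vertex $i'$ of level $-1$ to the free element $i$;
- charge $-i$, for $i$ active, to $\varphi(i)$;
- charge every other bound vertex to its block.

A free element receives at most 2. A simple element receives 2, or 3 if it is a middle vertex. A block of size $m\ge2$ receives $2+t+\alpha\le2m$. With $s=\sum_{v\in V}v$, we obtain
$$2n+u_F(s)=\sum_{v}(2+u(v))\le3d+2n_0+n_{-1}\le5d+\mu(F). \tag{3}$$

Choose a facet $F_0$ in which all coordinates $s_i$ are nonnegative. Replacing a middle vertex $c$ by $c'$ lowers $\mu$ by 1 and $u(s)$ by $s_c$. It does not change the coordinates at the other middle vertices. Replacing all of them gives a facet with $\mu=0$ and $u(s)\ge0$. Hence $2n\le5d$.

### 4.2. The case of equality

Suppose $2n=5d$. Apply (3) after replacing all middle vertices of $F_0$, and then after replacing all but one. This shows that $s=\sum_{c\in S}c$ for a set $S$ of middle vertices of $F_0$.

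Call a facet *admissible* if its set of middle vertices is exactly $S$. Such facets exist. Equality holds throughout (3) for every admissible $F$, and also for $F^c$ with $c\in S$. In all these facets:

- no vertex has level below $-2$;
- every free element is $\varphi(i)$ for an active $i$;
- every block of size $m\ge2$ has $m=|T|=t+\alpha=2$.

If $F$ is admissible and $i$ is not simple, then $i'$ is not simple in $F^i$, so $F^i$ is admissible.

A block $\{z_1,z_2\}=N(z_3)$ of an admissible $F$ gives a relation $z_1+z_2+z_3=j+l$. In each of the three admissible facets $F,F^{z_1},F^{z_2}$, two of the $z_h$ form a block. If $\alpha=0$, the two rectangles are either both rows or both columns. In $F$, rows mean $-z_1,-z_2\in V$, and columns mean $z_3-j,\,z_3-l\in V$.

*Step 1. If all three $-z_h$ are vertices, then $\pm z_h,\pm j,\pm l$ form a copy of $V_4$. None of these vertices is simple in any facet.*

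The vertex $-z_3$ has block $\{j,l\}$, with $\alpha=0$. The column case would put $z_3$ in two short pairs. As $z_3$ has an antipode, this would give a hexagon. So $-j,-l\in V$.

If a facet contains a facet of this $V_4$, those four vertices form two blocks, and every adjacent facet again contains a facet of this $V_4$. By connectedness this holds for all facets.

*Step 2. If $x$ is active in an admissible $F$, then $z=\varphi(x)$ is simple.*

Suppose not. Since $x$ has an antipode, $\{x,x'\}$ is its only short pair. Also $-x'\notin V$, since otherwise $z$ would be a middle vertex. So in no facet is $x=\varphi(i)$ with $i$ active, as this would make $\{x,-i\}$ short.

In the admissible facet $F^z$, the element $x$ is therefore not free. It is not simple either, since $z\notin F^z$. So it lies in a block $\{x,z_2\}=N(z_3)$.

In both associated facets containing $x$, the vertex $-x$ gives the entire row of $x$. An active column $j$ would then satisfy $\varphi(j)=x$, so $\alpha=0$. Hence $-z_2,-z_3\in V$. Step 1 now contradicts the simplicity of $x$ in $F$.

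*Step 3. Conclusion.*

By Step 2, admissible facets have no free elements, and always $\alpha=0$. Columns in all three facets of a block would put $j$ in three short pairs. Rows in one of them force rows in the other two. So Step 1 applies to every block of size two. In particular, every vertex of level $-1$ is the antipode of an element of $F$.

Moreover, $F^i$ is admissible for every $i\notin S$. Otherwise $i'=a+b$ is a middle vertex and, say, $i=-b$. Then $i$ is active and $\varphi(i)=a$ is not simple, contrary to Step 2.

Suppose $v$ has level $-2$. It has level at least $-2$ in every $F^i$, so $v=-i-j$ for distinct $i,j\in F$. If $i\notin S$, then $v$ has level $-1$ in $F^i$, so $-v\in V$. This is impossible, since $u(-v)=2$. If $i,j\in S$, replace both. Then $v$ has level 0 and its block has $m=t=\alpha=2$, contradicting (2).

So all levels are at least $-1$, and $|S|=u(s)=d-n_{-1}$. Thus every element of $F\setminus S$ has an antipode. By Step 2, $F$ is a disjoint union of facets of copies of $V_4$ and sides $\{a,c\}$ of pentagons. These copies lie in complementary sublattices and have $5d/2=n$ vertices in total. So $X$ is their product. ∎

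## 5. Classification for $k\le4$

### 5.1. A construction

Let $G$ be a smooth Fano polytope and $w\in N_G$. Form $G[w]$ in $N_G\oplus\mathbb Zf$ by adding the vertices $f$ and $f'=w-f$. If $w$ is zero or a vertex, this is a Fano $G$-bundle over $\mathbb P^1$.

The polytope $G[w]$ is also smooth Fano when $w$ is the sum of a three-element face $\sigma$ and $u_F(w)\le1$ for all facets $F\not\supset\sigma$. To see this, flip the bundle fan by exchanging $\sigma$ for $\{f,f'\}$. The maximal cones become
$$F\cup\{f\},\quad F\cup\{f'\}\quad(\sigma\not\subset F),\qquad (F\setminus\{i\})\cup\{f,f'\}\quad(i\in\sigma\subset F).$$
For the first two kinds, the other new vertex has level $u_F(w)-1\le0$. For the third, the level function is 2 on $w$, so on $N_G$ it lies strictly between $u_F$ and $u_{F^i}$. Thus these are the facets of a smooth Fano polytope. It has the same non-edges as $G$.

We apply this three times.

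- For $r\in\{0,a,c\}$, call the new vertices of $S_7[r]$ $e$ and $e'$. Put $Y_r=S_7[r][e-a-b]$, with new vertices $p,q$. The condition holds because $u_F(c)\in\{1,0,-2\}$, with $-2$ only when $-a,-b\in F$. One has $Y_0=X_{56}$, $Y_a=X_{51}$ and $Y_c=X_{89}$.
- For $r\in\{a,c\}$, put $\Sigma_r=Y_r[e'-a-b]$. For facets not containing both $p$ and $q$, the condition follows from the symmetry $e\leftrightarrow e'$ of $S_7[r]$. On the other three facets, the levels of $(a,b,e)$ are $(0,-1,1)$, $(-1,0,1)$ and $(-1,-1,0)$, and it holds again.
- Let $\tilde V_4$ be $V_4$ with $-a_5$ removed, and put $\Sigma_0=\tilde V_4[a_1+a_2+a_3]$. The levels of $(a_1,\dots,a_4)$ are the vectors in $\{\pm1\}^4$ with nonnegative sum and the permutations of $(1,0,-1,-1)$. So the condition holds.

We also need the following polytopes, where $z_i=x_i+y_i$ and $z=x+y$.

- $W=X_{54}$ has vertices $x_i,y_i,z_i$ for $i=1,2,3$, with $\sum x_i=\sum y_i=0$.
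- $X_{52}$ has vertices $\pm x_i,y_i,z_i$ for $i=1,2$, and $p=-y_1-y_2$.
- $X_{16}$ has vertices $\pm x,y,z,p,q$, with $p+q+y=0$.

### 5.2. Towers

The following manifolds are called *pieces*.

| $k$ | pieces |
|---|---|
| 0 | $S_6$ |
| 1 | $\mathbb P^1,\ S_7$ |
| 2 | $V_4$ |
| 3 | $\mathbb P^2,\ X_6,\ X_{16},\ Y_0,\ Y_a,\ Y_c,\ X_{52},\ W,\ \tilde V_4$ |
| 4 | $X_q$ for $q=36,47,50,53,55,57,58,61,65,110,115$, and $\Sigma_0,\ \Sigma_a,\ \Sigma_c,\ V_6$ |

Each piece $Q$ carries a class $x_Q\in H^2(Q)$ and a *capacity*.

- For $\mathbb P^1$ and $\mathbb P^2$, $x_Q$ is the hyperplane class, and the capacities are 1 and 2.
- For $X_{16}$, $x_Q=D_p$. For $X_{65}$, $x_Q=D_7+D_8$ in the numbering of [HKM]. Both have capacity 1.
- All other pieces have $x_Q=0$ and capacity 0.

In every piece, the effective classes of degree one span $\ker x_Q$. For $d\le4$ this is read off from the vertices and minimal non-faces in [HKM]. For $\Sigma_r=G[w]$, use the degree-one primitive relations of $G$ and the relation $\sum_{i\in\sigma}i=f+f'$. For $V_6$, use $a_1+\dots+a_4=(-a_5)+(-a_6)+(-a_7)$ and its images under symmetries.

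By (1), the Fano bundles over $Q$ with Fano fibre $G$ are therefore exactly those with
$$\tau=x_Q\otimes w,\qquad \|w\|\le\text{capacity of }Q. \tag{4}$$
We say that such a bundle is obtained by *attaching $Q$ to $G$ at $w$*. A *tower* is a manifold obtained from a point by successively attaching pieces.

**Theorem D.** Every toric Fano manifold with $k\le4$ is a tower.

*Proof.* A Fano $S_6^m$-bundle over a tower is a tower. Indeed, it is a bundle over the last piece, its fibre is a tower by induction, and (4) applies. So we may assume that $X$ is hexagon-free.

Theorem C gives $d\le2k$ and settles the case of equality. Otherwise $X\times(\mathbb P^1)^{4-k}$ has $k=4$ and dimension at most 7. Direct factors of towers are towers. So it suffices to treat $k=4$ and $3\le d\le7$. By the table in [Ø], the numbers of such manifolds are
$$4,\quad47,\quad137,\quad186,\quad214. \tag{5}$$
We show that there are exactly this many towers.

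The pieces of a tower are recovered from the join factors of its complex, and the attaching vectors from the linear relations. The exceptions are $X_{47}$ and $X_{115}$, whose complexes are joins. They are not bundles, so they cause no duplication.

A tower is indecomposable exactly when the attaching vectors connect all its pieces. A nonzero attaching vector is a vertex or, for $\mathbb P^2$, possibly a sum of two vertices of a common face, repetition allowed. Counting the choices up to symmetry gives the following numbers of indecomposable towers with $k\le4$. Here $j$ is the number of pieces $\mathbb P^1$.

| other pieces | $j=0$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| none | | 1 | 1 | 3 | 7 |
| $S_6$ | 1 | 1 | 5 | 14 | 52 |
| $S_7$ | 1 | 3 | 12 | 41 | |
| $V_4$ | 1 | 1 | 5 | | |
| $\mathbb P^2$ | 1 | 3 | | | |
| $\mathbb P^2,S_6$ | 3 | 21 | | | |
| $\mathbb P^2,S_6,S_6$ | 1 | 6 | | | |
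| $X_6$ | 1 | 5 | | | |
| $X_{16}$ | 1 | 6 | | | |
| $X_{16},S_6$ | 1 | 10 | | | |
| one of $Y_0,Y_a,Y_c,X_{52},W,\tilde V_4$ | 6 | 30 | | | |
| $\mathbb P^2,S_7$ | 9 | | | | |
| $\mathbb P^2,S_7,S_6$ | 3 | | | | |
| $X_{16},S_7$ | 3 | | | | |
| $X_{65},S_6$ | 1 | | | | |
| one piece with $k=4$ | 15 | | | | |

The larger entries break down as follows.

- Call the towers in the first row *trees*. The next three rows count multisets of trees attached at vertices. For $S_6$, the size patterns $111,21,3$ give $14=7+4+3$. The patterns $1111,211,22,31,4$ give $52=16+13+4+12+7$. For $S_7$, similarly, $12=9+3$ and $41=19+13+9$.
- Sorting by the hexagon-free bases $\mathbb P^2\times\mathbb P^1$, $\mathbb P^2[v]$, $\mathbb P(\mathcal O\oplus\mathcal O(1))$ and $\mathbb P(\mathcal O\oplus\mathcal O(2))$ gives $21=11+3+6+1$ and $6=4+1+1+0$. Here $v$ denotes a vertex.
- The bases $X_{16}\times\mathbb P^1$, $X_{16}[v]$ and the nontrivial $\mathbb P^1$-bundle over $X_{16}$ give $10=4+5+1$.
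- The numbers of vertex orbits of the six fourfolds give $30=6+8+6+5+3+3$.

Let $N_{k,d}$ be the number of indecomposable towers with invariants $k,d$. For $k=0,\dots,4$, the polynomials $\sum_dN_{k,d}t^d$ are
$$t^2,\qquad t+t^2+t^3,\qquad t^2+3t^3+6t^4,$$
$$t^2+5t^3+21t^4+16t^5+t^6,\qquad 3t^3+38t^4+98t^5+72t^6+6t^7.$$
The coefficient of $s^4$ in $\prod(1-s^kt^d)^{-N_{k,d}}$ is
$$4t^3+47t^4+137t^5+186t^6+214t^7+\cdots,$$
which agrees with (5). ∎

## 6. Invariants from the quadratic relations

The Stanley–Reisner ring is Cohen–Macaulay, and $H^*(X)$ is its quotient by a regular sequence of linear forms. So over $\mathbb Q$, the ideal $I$ and the Stanley–Reisner ideal have naturally isomorphic Tor groups, as used in [CPS]. In particular, being flag is a property of the ring. Also, the products $D_uD_v$ over non-edges form a basis of the space $I_2$ of quadrics in $I$.

For $j=1,2$, work over $\mathbb Q$ and let $J_j\subset I_2$ be the smallest subspace such that $\Lambda^jH^2\otimes J_j$ contains the kernel of the Koszul map
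$$\Lambda^jH^2\otimes I_2\to\Lambda^{j-1}H^2\otimes I_3.$$
Ring isomorphisms preserve $J_j$.

**Lemma 1.** The space $J_1$ is spanned by the non-edges in paths, pentagons and hexagons. The space $J_2$ is spanned by the non-edges in hexagons.

*Proof.* The kernel is $\operatorname{Tor}_j(I,\mathbb Q)_{j+2}$. By Hochster's formula, it is spanned by cycles supported on sets of $j+2$ vertices that induce a disconnected subcomplex. Such a set carries a spanning complete bipartite subgraph of $\Gamma$, so it lies in a component of the stated kind.

Conversely, each stated non-edge has an endpoint $x$ with $j+1$ neighbours $y_i$ in $\Gamma$. The Koszul cycle on the quadrics $D_xD_{y_i}$ shows that they lie in $J_j$. ∎

We use two settings. In the first, $\Pi$ is the union of all hexagons and $J=J_2$. In the second, $\Pi$ is a pentagon that is the only component of $\Gamma$ with more than two vertices, and $J=J_1$.

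A *corner* $\sigma$ is a choice of one side of each polygon in $\Pi$. Put
$$U=\sum_{v\in\Pi}\mathbb ZD_v,\qquad \ell=\operatorname{span}\Pi\cap\operatorname{span}(V\setminus\Pi),$$
$$R_\sigma=H^*(X)/(D_v:v\in\Pi\setminus\sigma),\qquad \tau=-\sum_{v\in\Pi}D_v\otimes v.$$
Let $\Lambda\subset R_\sigma$ be the image of $U$. It is the group generated by the coordinates of $\tau$. For a single polygon, put $\beta_v=\det(v,\tau)$.

If $X$ is a bundle with fibre $\Pi$ and base $B$, then $R_\sigma=H^*(B)$, $\tau$ is the twisting, and $\ell$ is the span of its image.

**Lemma 2.** Let $\phi:H^*(X)\to H^*(X')$ be an isomorphism.

1. For each corner $\sigma$, $\phi$ induces an isomorphism $\psi_\sigma:R_\sigma\to R'_{\sigma'}$ for some corner $\sigma'$, and $\psi_\sigma(\Lambda)=\Lambda'$.
2. The number $\nu$ of irreducible components of the zero set of $J$ is preserved. Suppose $\ell$ has nonzero projection $\ell_i$ to the plane of each polygon $\Pi_i$. Then $\nu=\prod\nu_i$, where $\nu_i=|\Pi_i|$ if $\dim\ell_i=2$, and $\nu_i=|\Pi_i\setminus\ell_i|$ if $\dim\ell_i=1$.
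3. For a single polygon, $\dim\ell$ is preserved. If it is 2, there is an isomorphism of cycles $\pi:\Pi\to\Pi'$ such that $\psi_\sigma(\beta_v)=\pm\beta'_{\pi(v)}$ for all $v\in\sigma$.

*Proof.* For each corner, the $D_v$ with $v\in\Pi\setminus\sigma$ are part of a basis of $H^2$, since some facet avoids these vertices. Every non-edge avoids some corner. Hence $U$ is generated by the derivatives of the integral quadrics of $J$ along $H_2(X)$, and $\phi(U)=U'$.

The zero set of $J$ in $H_2(X;\mathbb C)$ is the union of the subspaces
$$L_\sigma=\{D_v=0\text{ for }v\in\Pi\setminus\sigma\}.$$
The map $(D_v)_{v\in\Pi}$ has image $\{(t_v):\sum t_vv\in\ell\}$. So all $L_\sigma$ have the same dimension, and they are the irreducible components. This proves (1).

Two of these subspaces coincide exactly when every vector of $\ell$ has the same expansion in the two corners. This gives (2).

For a single polygon, $\operatorname{rank}U=|\Pi|-2+\dim\ell$. If $\dim\ell=2$, the $D_v$ are independent. The hyperplanes $D_v=0$ are then precisely the hyperplanes spanned by components. So $\phi(D_v)=\pm D'_{\pi(v)}$. Finally, $D_{v'}=\pm\beta_v$ in $R_{\{v,v'\}}$. ∎

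## 7. Flag manifolds

**Proposition 3.** Flag toric Fano manifolds with isomorphic rings are signed equivalent.

*Proof.* A flag complex is the join of the complexes on the components of $\Gamma$. Each join factor of our sphere is a link, hence a sphere. This excludes isolated vertices and paths.

For each two-vertex component, $v+v'$ is zero or a vertex. A cycle of relations $v_i+v_i'=v_{i+1}$ would give $\sum v_i'=0$ on a face, which is impossible. So $X$ is a tower with pieces $\mathbb P^1$, $S_6$ and $S_7$.

By Theorem B we may assume that $X$ and $X'$ are indecomposable. If there is no polygon, they are Bott manifolds and [HK] applies. Otherwise, by Lemma 1, they have the same polygon $\Pi$.

Now $X$ consists of trees $B_j$ attached at vertices $w_j\in\Pi$. It is a bundle over $\prod B_j$ with $\tau=\sum x_j\otimes w_j$. Here $x_j$ is 1 on the relation of the root (the first piece) of $B_j$, and 0 on its other primitive relations.

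*The pair $(H^*(B_j),\pm x_j)$ determines the variety $B_j$.* Attach $B_j$ to a vertex of a new root $\mathbb P^1$. This gives a Fano Bott manifold with ring $H^*(B_j)[u]/(u(u-x_j))$. By [HK], isomorphic pairs give signed equivalent manifolds.

A signed equivalence $\pi$ takes a wall relation $v+v'=w$ to $\pi(v)+\pi(v')=\pm\pi(w)$, because $\pi(v)$ and $\pi(v')$ lie on opposite sides of the wall. The minus sign requires $\pi(w)$ to have an antipode, so it occurs only when $w$ is in the new root. Hence $\pi$ preserves all primitive relations of $B_j$, which proves the assertion.

Negating all vertices of $B_j$ is a signed equivalence that replaces $w_j$ by $-w_j$. The vertices of $\Pi$ lie on three lines, and it remains to recover which trees are attached on each line. The symmetries of the hexagon permute these lines arbitrarily. Those of the pentagon interchange the lines of $a$ and $b$. By Theorem B, each $\psi_\sigma$ matches the factors $H^*(B_j)$.

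If $\dim\ell=1$, then $\Lambda$ is generated by $\sum\pm x_j$, so the trees are determined. For the pentagon, $\nu=4$ if $\ell$ is the line of $c$, and $\nu=3$ otherwise.

Suppose $\dim\ell=2$. The $B_j$-component of $\beta_v$ is 0 if $w_j$ is parallel to $v$, and $\pm x_j$ otherwise. So for each side $\sigma$, Lemma 2(3) matches the trees on the two lines through $\sigma$ with those on the two lines through $\pi(\sigma)$. It also matches the trees on the third lines. This settles the hexagon.

For the pentagon, the third line is that of $c$ for three of the five sides. So we can choose $\sigma$ such that this holds for both $\sigma$ and $\pi(\sigma)$. ∎

## 8. Proof of Theorem A

By Theorem B, it suffices to compare indecomposable manifolds. Dimension at most 4 is covered by [HKM] and [Ch], and the flag case by Proposition 3.

We show that the remaining indecomposable towers, which are non-flag with $k\le4$ and $d\ge5$, are determined up to signed equivalence by their rings. This proves both parts of the theorem. For the exception in part 1, note that $k(X_{50})=4$ and that $S_6$ is the only indecomposable manifold with $k=0$.

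Throughout, $G[w]$ and $G[-w]$ are signed equivalent, by negating the new vertices. The same applies when $\mathbb P^2$ is attached last.

### 8.1. Towers with hexagons

Lemmas 1 and 2 recover the number $m$ of hexagons and the ring of the hexagon-free base $B$. By the table in §5, $\dim B\le4$. By [HKM], only two pairs of the bases that occur have isomorphic rings:

- $X_{16}[\pm x]$, with IDs 111 and 116;
- $\mathbb P^2$ attached to $S_7$ at $\pm a$, with IDs 123 and 125.

Each of these bases carries just one tower from our list. The two towers in each pair are signed equivalent, by negating the $\mathbb P^1$ piece or the plane of the pentagon.

So we may fix $B$ and $m$. There is more than one tower only in the following cases. We use the hexagon vertices $a,b,c=a+b$.

**(a) $B=X_{16}\times\mathbb P^1$.** The two attaching vertices are either parallel or not. These are the two signed classes, and $\dim\ell$ distinguishes them.

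**(b) $B=\mathbb P^2\times\mathbb P^1$, $m=2$.** In the hexagon meeting both pieces, the two attaching vertices are parallel or not. Accordingly $\nu=16$ or $24$.

**(c) $B=\mathbb P^2[v]$, $m=1$.** The piece $\mathbb P^2$ is attached at $a$, $2a$ or $a+c$. Only $2a$ gives a non-saturated $\Lambda$, and only $a+c$ gives $\nu=6$.

**(d) $B=\mathbb P^2\times\mathbb P^1$, $m=1$.** The automorphisms of $H^*(B)=\mathbb Z[x,y]/(x^3,y^2)$ are sign changes. Up to signed equivalence, $\tau=x\otimes w+y\otimes a$ with
$$w\in\{a,\ 2a,\ b,\ 2b,\ 2a+b,\ a+2b\}.$$
In the first two cases, $\Lambda$ is generated by $x+y$ and by $2x+y$. In the other four, $\Lambda$ has index $1,2,1,2$. Among these four, some $\beta_v$ is a multiple of $y$ exactly when $w=b$ or $2b$.

**(e) $B=\mathbb P(\mathcal O\oplus\mathcal O(1))$ over $\mathbb P^2$, $m=1$.** The relations are $p_1+p_2+p_3=e+w_1$ and $e+e'=w_2$. We have
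$$H^*(B)=\mathbb Z[x,u]/(x^3,u(u-x)),\qquad \tau=x\otimes w_1+u\otimes w_2.$$

For $(w_1,w_2)=(a,0),(0,a),(-a,a),(a,a)$, the group $\Lambda$ is generated by $x$, $u$, $u-x$, $u+x$. Their cubes integrate to $0,1,1,7$. The middle two cases are signed equivalent: negate the $p_i$ and interchange $e$ and $e'$.

The remaining cases are $(a,b)$ and $(a,c)$, with $\dim\ell=2$. Only the second has a class $\beta_v$ with cube $\pm7$.

### 8.2. Towers without hexagons

We begin with square-zero classes in $H^2$, an invariant used in [HKM].

*The manifolds $V_4,V_6,\tilde V_4,W,\Sigma_0$ have no nonzero square-zero class.* Their non-edges $\{u_i,v_i\}$ are disjoint, and the primitive relation $C_i$ of one involves no vertex of another. Suppose $\lambda^2=\sum c_iD_{u_i}D_{v_i}$ in $\operatorname{Sym}^2H^2$, with $c_1\ne0$. Differentiating along $C_1$ shows that $\lambda$ is proportional to $D_{u_1}+D_{v_1}$. Evaluating on $C_j$ then gives $c_j=0$ for $j\ne1$. So $D_{u_1}=D_{v_1}$, which is false because the other vertices span the whole space.

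The $Y_r$ also have no nonzero square-zero class, and their three rings are pairwise non-isomorphic [HKM, §5].

Let $\mathcal N$ be the rational span of the square-zero classes, and put
$$\mathcal T=\{C\in H_2(X;\mathbb Q):\partial_Cq\in\mathcal N\text{ for all }q\in I_2\}.$$

Suppose $X$ is a bundle over $\mathbb P^1$ or a Hirzebruch surface, and its fibre $G$ has no nonzero square-zero class. Then $\mathcal N$ is the second cohomology of the base. For a non-edge $\{u,v\}$ of $G$, the classes $D_u,D_v$ are independent modulo $\mathcal N$. So $\mathcal T$ consists of the relations involving no endpoint of a non-edge of $G$.

In particular, let $t$ be the class of the new vertices of $G[w]$. Then $\pm t$ is canonical, $H^*(G[w])/(t)=H^*(G)$, and
$$t|_{\mathcal T}\ne0\iff w\text{ lies in the span of the isolated vertices of }\Gamma(G). \tag{6}$$

**The cases $(d,k)=(5,3)$ and $(6,4)$.** The first contains only $V_4[a_1]$.

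The second contains $V_6$, which has $\mathcal N=0$, and five $V_4$-bundles over surfaces. The ring of the base is recovered from $\mathcal N$. One bundle has base $\mathbb F_1$. The other four have base $\mathbb P^1\times\mathbb P^1$ and form two signed classes, according as the attaching vertices are parallel or not. They are parallel exactly when $\mathcal T\ne0$.

**The case $(d,k)=(5,4)$.** The families have the following invariants, where $w$ is a vertex.

| family | $\dim I_2$ | $\dim J_1$ |
|---|---|---|
| $X_{16}$ attached to $S_7$ | 8 | 8 |
| $X_{52}[w]$ | 7 | 6 |
| $Y_r[w]$ | 7 | 5 |
| $\Sigma_a,\Sigma_c$ | 6 | 5 |
| $\tilde V_4[w]$ | 5 | 0 |
| $W[w],\Sigma_0$ | 4 | 0 |

In the last row, $\mathcal N=0$ only for $\Sigma_0$. Criterion (6) separates the two signed classes $W[x_1],W[z_1]$, and also $\tilde V_4[a_1],\tilde V_4[a_5]$. For $\Sigma_a$ and $\Sigma_c$, we have $\dim\ell=2$ and $1$.

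**$X_{16}$ attached to $S_7$.** The choices $\pm a,\pm b$ are signed equivalent. The zero set of the quadrics of $X_{16}$ consists of two lines, spanned by the relations $p+q+y=0$ and $p+q+z=x$. Each lifts to three lines if $w=\pm a$, and to four if $w=c$. So the zero set of $I_2$ consists of six or eight lines, respectively.

**$X_{52}[w]$.** We must distinguish $w=x_1,z_1,y_1,p$.

In $X_{52}$, all quadrics vanish on the three relations
$$p+y_1+y_2=0,\qquad p+z_1+y_2=x_1,\qquad p+y_1+z_2=x_2.$$
So a square-zero class lies in the span of $D_{-x_1}$ and $D_{-x_2}$. Their product is nonzero, so it is a multiple of one of them.

Let $\xi_i$ be the $x_i$-coordinate of $w$ in the basis $x_1,x_2,y_1,y_2$. In $X_{52}[w]$ we have $D_{-x_i}=D_{x_i}+D_{z_i}+\xi_it$, hence $D_{-x_i}^2=\xi_itD_{-x_i}$. The square-zero lines are therefore spanned by $t$ and the classes $2D_{-x_i}-\xi_it$. Their integral points generate a saturated lattice exactly when $w=y_1$ or $p$.

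Modulo $\mathcal N$, the classes $D_{x_i}$ and $D_{y_i}$ are independent and $D_{-x_i}=0$. So $\mathcal T$ consists of the relations among $z_1,z_2,p,f,f'$. It is nonzero exactly when $w=z_1$ or $p$. The four cases are distinguished.

### 8.3. The family $Y_r[w]$

The ring determines $\pm t$, hence $H^*(Y_r)$, hence $r$. Up to signed equivalence, $w\in\{a,b,c,e,e',p\}$. Moreover, $a$ and $b$ are equivalent if $r\ne a$, and $e$ and $e'$ are equivalent if $r=0$.

Let $\bar w$ be the projection of $w$ to the pentagon plane along $p,q$. Thus $\bar e=c$ and $\bar e'=r-c$. Let $\gamma$ be the value at $w$ of the linear form that vanishes on that plane and takes the values $1,-1,\frac12,\frac12$ at $e,e',p,q$.

Put $E=D_e$ and $E'=D_{e'}$. The linear relations, together with $t^2=0$, give
$$\tau=E\otimes c+E'\otimes(r-c)+t\otimes\bar w,\qquad D_pD_q=(E'-E-\gamma t)^2.$$
Each $R_\sigma$ is the quotient of $\mathbb Z[E,E',t]$ by
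$$t^2,\qquad EE',\qquad D_{-a}D_{-b}E,\qquad D_pD_qD_v\quad(v=a,b,c,e').$$
Up to scalars, $EE'$ is its only quadratic relation of rank two. So every $\psi_\sigma$ preserves $\pm t$ and the set $\{\pm E,\pm E'\}$. Also, in every $R_\sigma$,
$$E'^3=2\gamma E'^2t.$$

By (6), the ring detects whether $\bar w=0$.

**Suppose $\bar w=0$.** The only ambiguity is $r=c$ with $w=p$ or $e'$. Here $\tau=E\otimes c$. In each $R_\sigma$ there is just one further cubic relation, either $E^3=0$ or $E^3=-2\gamma E^2t$. So $|2\gamma|$ is an invariant. It is 1 for $p$ and 2 for $e'$.

**Suppose $\bar w=\alpha a+\beta b\ne0$.** If $\gamma=0$, then $E'^3=0$ in every $R_\sigma$. If $\gamma\ne0$, then $\bar w\in\{\pm c,-b\}$. At the corner $\{-a,-b\}$, the only further cubic relation is
$$E^3=-(\alpha+\beta)E^2t,$$
so neither $E^3$ nor $E'^3$ vanishes there. Thus the ring detects whether $\gamma=0$, that is, whether $w$ lies in the pentagon.

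If $r=0$ or $c$, it remains only to separate $w=a$ from $w=c$. These have $\dim\ell=2$ and $1$.

If $r=a$, then $\dim\ell=2$, and it remains to determine the line of $\bar w$. The class $\beta_v$ has no $t$-term exactly when $v$ is parallel to $\bar w$. There are three possibilities:

- For the line of $a$, there are two such vertices, with $\beta_v=\pm(E-E')$.
- For the line of $b$, there are two such vertices, with $\beta_v=\pm E$.
- For the line of $c$, there is only one such vertex.

Lemma 2(3) distinguishes these cases. This completes the proof of Theorem A. ∎
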